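\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{{\rm d}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\Ds}{(-\Delta)^s}
\newcommand{\Per}{\mathscr{P}^{\boldsymbol{\sigma}}_{2s}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Fractional multi-phase transitions and entropy]{Convergence of fractional multi-phase transitions:\\ a short proof by entropy}
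\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gabard and Millot proved that, for $s<1/2$, solutions of the vectorial fractional Allen-Cahn equation with bounded energy converge to stationary nonlocal minimal partitions. We give a short direct proof of their full theorem. It replaces the blow-up analysis and the quantitative stratification by a computation of the second derivative of an entropy along the heat flow. It also gives a uniform $BV$ bound.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A mixture of immiscible phases in a container $\Omega\subset\R^n$ is classically described by a map $u:\Omega\to\R^d$ and the energy $\int_\Omega\eps|\nabla u|^2+\eps^{-1}W(u)\,\de x$, where $W\geq0$ has one zero for each pure phase. As $\eps\to0$, minimizers converge to partitions of least weighted perimeter \cite{Mod,Bal}. General critical points are harder to follow. They were treated in \cite{HT} for scalar equations and in \cite{Bet} for planar systems.

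Here we consider the nonlocal model
\begin{equation}\label{AC}
\Ds u+\eps^{-2s}\nabla W(u)=0\quad\text{in }\Omega\,,\qquad
\Ds u(x):=\gamma_{n,s}\int_{\R^n}\frac{u(x)-u(y)}{|x-y|^{n+2s}}\,\de y\,,
\end{equation}
where $s\in(0,1/2)$, $n\geq2$, and $\gamma_{n,s}>0$ is the usual normalizing constant. For scalar equations with two wells, minimizers converge to the nonlocal minimal surfaces of \cite{CRS}, by a result of Savin and Valdinoci \cite{SV}. Millot, Sire and Wang \cite{MSW} showed that critical points converge to stationary nonlocal minimal surfaces. The main theorem of Gabard and Millot \cite[Theorem 1.1]{GM} extends this to systems with any number of wells. Our purpose is to give a simpler proof of that theorem.

\medskip
We first fix the setting. For an open set $U\subset\R^n$, let $Q_U:=(\R^n\times\R^n)\setminus(U^c\times U^c)$ and
$$\cE_s(u,U):=\frac{\gamma_{n,s}}{4}\iint_{Q_U}\frac{|u(x)-u(y)|^2}{|x-y|^{n+2s}}\,\de x\de y\,,\qquad
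\cE_{s,\eps}(u,U):=\cE_s(u,U)+\frac1{\eps^{2s}}\int_UW(u)\,\de x\,.$$
The hypotheses on the potential are those of \cite{GM}.
\begin{enumerate}
\item[(H1)] $W:\R^d\to[0,\infty)$ is of class $C^2$.
\item[(H2)] Its zero set is $\cZ=\{\ba_1,\dots,\ba_m\}$ with $m\geq2$, and each $D^2W(\ba_j)$ is positive definite.
\item[(H3)] For some $p>1$ and $c_1,c_2,c_3>0$, one has $c_1(t^{p-1}-c_2)\leq\nu\cdot\nabla W(t\nu)\leq c_3(t^{p-1}+1)$ whenever $t>0$ and $|\nu|=1$.
\end{enumerate}
Let $H^s_{00}(U)$ be the space of maps in $H^s(\R^n;\R^d)$ vanishing a.e.\ outside $U$, and let $H^{-s}(U)$ be its dual. A \emph{weak solution} of \eqref{AC} is a map $u\in L^2_{\rm loc}(\R^n;\R^d)\cap L^p(\Omega)$ with $\cE_s(u,\Omega)<\infty$ such that, for all $\varphi\in H^s_{00}(\Omega)\cap L^p(\Omega)$,
\begin{equation}\label{weak}
\frac{\gamma_{n,s}}2\iint_{Q_\Omega}\frac{(u(x)-u(y))\cdot(\varphi(x)-\varphi(y))}{|x-y|^{n+2s}}\,\de x\de y+\frac1{\eps^{2s}}\int_\Omega\nabla W(u)\cdot\varphi\,\de x=0\,.
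\end{equation}

The $2s$-perimeter of a set $E$ is $P_{2s}(E,U):=\iint_{(E\times E^c)\cap Q_U}|x-y|^{-n-2s}\,\de x\de y$. Let $\fE=(E_1,\dots,E_m)$ be a partition of $\R^n$ up to null sets. With $\sigma_{ij}:=|\ba_i-\ba_j|^2$, its energy is
\begin{equation}\label{part}
\Per(\fE,U):=\frac12\sum_{i,j}\sigma_{ij}\iint_{(E_i\times E_j)\cap Q_U}\frac{\de x\de y}{|x-y|^{n+2s}}=\frac2{\gamma_{n,s}}\,\cE_s\Big(\sum_j\chi_{E_j}\ba_j,U\Big)\,.
\end{equation}
The partition is \emph{stationary} in $\Omega$ if $\frac{\de}{\de t}\Per(\phi_t(\fE),\Omega)$ vanishes at $t=0$ whenever $\phi_t$ is the flow of a vector field $X\in C^1_c(\Omega;\R^n)$. Finally, we put
$$\omega_s(\eps):=\eps^{4s}\ \text{ if }s<\tfrac14\,,\qquad\omega_s(\eps):=\eps|\log\eps|\ \text{ if }s=\tfrac14\,,\qquad\omega_s(\eps):=\eps\ \text{ if }s>\tfrac14\,.$$

\begin{theorem}\label{main}
Let $s\in(0,1/2)$, let $\Omega$ be smooth, bounded and open, and let $W$ satisfy {\rm(H1)--(H3)}. Suppose that $\eps_k\to0$, and that the maps $g_k\in C^{0,1}_{\rm loc}(\R^n;\R^d)$ are uniformly bounded on $\R^n\setminus\Omega$ and converge a.e.\ there to a $\cZ$-valued map $g$. Let $u_k$ be a weak solution of \eqref{AC} with $\eps=\eps_k$ and $u_k=g_k$ outside $\Omega$, and assume that $\sup_k\cE_{s,\eps_k}(u_k,\Omega)<\infty$.

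Then there is a partition $\fE^*=(E_1^*,\dots,E_m^*)$ with $\Per(\fE^*,\Omega)<\infty$ such that $u_*:=\sum_j\chi_{E^*_j}\ba_j$ equals $g$ a.e.\ outside $\Omega$, and such that the following holds along a subsequence. Here $\Omega'\Subset\Omega$ is any open set and $\partial\fE^*:=\bigcup_j\partial E_j^*$.
\begin{enumerate}[label={\rm(\roman*)},leftmargin=28pt,itemsep=2pt]
\item $u_k\to u_*$ in $L^2_{\rm loc}(\R^n)$, and in $H^{s'}_{\rm loc}(\Omega)$ for all $s'\in(0,1/2)$.
\item The sets $E_j^*\cap\Omega$ are open, and $P_{2s}(E_j^*,\Omega)<\infty$.
\item $\fE^*$ is stationary in $\Omega$.
\item $\cE_s(u_k,\Omega')\to\cE_s(u_*,\Omega')=\frac{\gamma_{n,s}}2\Per(\fE^*,\Omega')$.
\item $\int_{\Omega'}W(u_k)\,\de x=O(\omega_s(\eps_k))$. In particular it is $O(\eps_k^{\min(4s,\alpha)})$ for all $\alpha\in(0,1)$.
\item For $1\leq q<1/(2s)$, the functions
$$V_{E_j^*}(x):=\gamma_{n,s}\big(2\chi_{E_j^*}(x)-1\big)\int_{\R^n}\frac{|\chi_{E_j^*}(x)-\chi_{E_j^*}(y)|^2}{|x-y|^{n+2s}}\,\de y$$
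lie in $L^q(\Omega')$, and $\eps_k^{-2s}\nabla W(u_k)\to-\sum_jV_{E_j^*}\ba_j$ strongly in $H^{-s}(\Omega')$ and in $L^q(\Omega')$.
\item $u_k\to u_*$ in $C^{1,\alpha}_{\rm loc}(\Omega\setminus\partial\fE^*)$, with $\alpha=s^2/2$.
\item $\|u_k-u_*\|_{L^\infty(K)}\leq C_K\eps_k^{2s}$ for each compact $K\subset\Omega\setminus\partial\fE^*$.
\item Let $L_k^t:=\{\dist(u_k,\cZ)\geq t\}$ with $0<t<t_W$, where $t_W>0$ depends only on $W$. For each compact $K\subset\Omega$ and each $r>0$, one has for large $k$
$$L_k^t\cap K\subset\mathscr{T}_r(\partial\fE^*\cap\Omega)\qquad\text{and}\qquad\partial\fE^*\cap K\subset\mathscr{T}_r(L_k^t\cap\Omega)\,,$$
where $\mathscr{T}_r$ stands for the open $r$-neighborhood.
\item $\sup_k\int_{\Omega'}|\nabla u_k|\,\de x<\infty$, and each $E_j^*$ has locally finite classical perimeter in $\Omega$.
\end{enumerate}
\end{theorem}

Items (i)--(ix) contain the nine items of \cite[Theorem 1.1]{GM}, and three of them are stronger. In \cite{GM}, item (i) is restricted to $s'<\min(2s,1/2)$, item (v) has only the second rate, and the $L^q$ convergence in (vi) is weak. Item (x) is additional. We do not discuss the results of \cite{GM} on minimizers or on the regularity of general partitions.

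\medskip
The proof in \cite{GM} follows \cite{MSW} and has several stages. Strong convergence comes from a defect measure, which is shown to vanish by Marstrand's theorem. The limit is then studied through its tangent cones and the quantitative stratification of \cite{CN,FMS}. That analysis is carried back to $\eps>0$ by compactness, and bounds the volume of the $r$-neighborhood of the transition set by $C_\alpha r^\alpha$ for $\alpha<1$. In the scalar case, Wang, Wei and Wu \cite{WWW} reached the optimal bound $Cr$, the rate $\omega_s$, and a perimeter estimate for the limit. They use the compactness theory of \cite{MSW} together with the Reifenberg theorems and covering scheme of Naber and Valtorta \cite{NV}. For stable scalar solutions, $BV$ bounds go back to \cite{CCS}.

We prove the bound $Cr$ first, for a single solution, and take limits only at the end. The monotonicity formula shows that the transition set is close to a hyperplane at each scale, with square-summable errors. We then run the heat flow from the uniform probability on the $r$-neighborhood of this set. Closeness to hyperplanes forces the entropy to grow by at least $\log(1/r)-C$ between times $r^2$ and $1$. The initial entropy is the logarithm of the volume and the final entropy is bounded, so the volume is at most $Cr$. A $BV$ bound follows, and the strong convergences are then consequences of dominated convergence.

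No defect measure, blow-up, stratification or Reifenberg theorem is needed, and no statement of \cite{GM,MSW,WWW} is used. Beyond textbook material, we quote only the interior H\"older estimates for $\Ds$ and the Poisson kernel of Caffarelli and Silvestre.

Several of the ideas come from earlier work. The monotonicity formula is a smoothed version of those in \cite{CRS,CC,MSW}. The clearing-out lemma, and the use of convexity and the maximum principle near a well, follow \cite{MSW,GM}. Controlling the distance to a plane by the error term of a monotonicity formula is the $L^2$-approximation idea of \cite{NV}; for the present problem see \cite{WWW} and \cite[Lemma 3.2]{WW}. Our packing lemma is a statement of the same type as the discrete Reifenberg theorems of \cite{NV,Mis,ENV}. The two entropy identities in its proof are classical \cite{Stam,Vil}. The conditional covariance appearing there is familiar from stochastic localization \cite{Eld}, and was related to the dimension of measures in \cite{WV}. What we believe to be new is the entropy proof of the packing bound, and the direct route through Lemma \ref{tangential} that lets us apply it without compactness.

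\medskip
Section \ref{sec:prelim} collects the linear facts, and Section \ref{sec:AC} gives the basic estimates for one solution. The volume bound is proved in Section \ref{sec:vol}, and Theorem \ref{main} in Section \ref{sec:limit}.

\subsection*{Notation}
Points of $\R^{n+1}_+=\R^n\times(0,\infty)$ are written $\bx=(x,z)$, and $x\in\R^n$ is identified with $(x,0)$. We write $D_r(x)$ for open balls in $\R^n$ and $B_r^+(x)$ for open half balls in $\R^{n+1}_+$, omitting the center when it is $0$. The gradient in the $x$ variables is $\nabla_x$, Lebesgue measure is $|\cdot|$, and $a:=1-2s$. The distance to the empty set is $+\infty$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Linear estimates for the fractional Laplacian}

The following estimates are \cite[Corollaries 2.4 and 2.5]{RS}, after mollification and rescaling; see also \cite[Propositions 2.8 and 2.9]{Sil}.

\begin{proposition}\label{schauder}
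Let $0<r<R$, and let $w\in L^\infty(\R^n)$ solve $\Ds w=f$ in $D_R$ in the sense of distributions. Then
$$\|w\|_{C^s(D_r)}\leq C\big(\|w\|_{L^\infty(\R^n)}+\|f\|_{L^\infty(D_R)}\big)\,.$$
If $\beta\in(0,1)$ and $\beta+2s\neq1$, then also
$$\|w\|_{C^{\beta+2s}(D_r)}\leq C\big(\|w\|_{L^\infty(\R^n)}+\|w\|_{C^\beta(D_R)}+\|f\|_{C^\beta(D_R)}\big)\,.$$
The constants depend only on $n,s,\beta,r,R$.
\end{proposition}

Suppose that $w$ is bounded on $\R^n$ and locally Lipschitz in an open set. Since $2s<1$, the integral defining $\Ds w$ converges absolutely in that set. It is continuous there and agrees with the distribution $\Ds w$.

\begin{lemma}\label{maxp}
Let $w\in L^\infty(\R^n;\R^d)$ be locally Lipschitz in $D_r$. If $w\cdot\Ds w+\lambda|w|^2\leq M|w|$ in $D_r$, with $\lambda>0$ and $M\geq0$, then
$$\sup_{D_{r/2}}|w|\leq\lambda^{-1}\big(M+C_{n,s,r}\|w\|_{L^\infty(\R^n)}\big)\,.$$
\end{lemma}

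\begin{proof}
Take a smooth $\psi:\R^n\to[0,1]$ equal to $0$ on $D_{r/2}$ and to $1$ outside $D_{3r/4}$. We may assume that $w\not\equiv0$ on $D_{r/2}$. Then $|w|-\|w\|_\infty\psi$ has a positive global maximum at some $x_1\in D_{3r/4}$, and $|w(x_1)|\geq\sup_{D_{r/2}}|w|$. With $e:=w(x_1)/|w(x_1)|$, the function $e\cdot w-\|w\|_\infty\psi$ is also maximal at $x_1$. Hence
$$M-\lambda|w(x_1)|\geq e\cdot\Ds w(x_1)\geq\|w\|_\infty\Ds\psi(x_1)\geq-C_{n,s,r}\|w\|_\infty\,.\qedhere$$
\end{proof}

\subsection{The extension to the half space}

Let $P(x,z):=c_{n,s}z^{2s}(|x|^2+z^2)^{-(n+2s)/2}$, normalized so that $\int P(x,z)\,\de x=1$. This is the Poisson kernel of \cite{CS}. For $u\in L^\infty(\R^n;\R^d)$, the \emph{extension} $v(\cdot,z):=P(\cdot,z)*u$ is smooth and solves $\dv(z^a\nabla v)=0$ in $\R^{n+1}_+$. We set $\delta_s:=\gamma_{n,s}/(2sc_{n,s})$.

\begin{lemma}\label{ext}
For every open set $U\subset\R^n$,
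\begin{equation}\label{extenergy}
\int_{U\times(0,\infty)}z^a|\nabla v|^2\,\de\bx\leq C_{n,s}\,\cE_s(u,U)\,.
\end{equation}
If $u\in C^1(U)$, then $\nabla_xv\to\nabla u$ and $\delta_sz^a\partial_zv\to-\Ds u$ locally uniformly in $U$ as $z\downarrow0$.
\end{lemma}

\begin{proof}
We have
$$\nabla v(x,z)=\int\nabla P(h,z)\big(u(x-h)-u(x)\big)\,\de h\,,\qquad|\nabla P(h,z)|\leq Cz^{2s-1}(|h|+z)^{-n-2s}\,.$$
Since $\int(|h|+z)^{-n-s}\,\de h=Cz^{-s}$, the Cauchy-Schwarz inequality gives
$$z^a|\nabla v(x,z)|^2\leq C\int\frac{z^{s-1}|u(x-h)-u(x)|^2}{(|h|+z)^{n+3s}}\,\de h\,.$$
Now $\int_0^\infty z^{s-1}(|h|+z)^{-n-3s}\,\de z=C|h|^{-n-2s}$, and \eqref{extenergy} follows.

The kernel $z^a\partial_zP(h,z)$ tends to $2sc_{n,s}|h|^{-n-2s}$ and is bounded by $C|h|^{-n-2s}$. For $x$ in a compact subset of $U$ we have $|u(x-h)-u(x)|\leq C\min(|h|,1)$. Dominated convergence gives the limit of $z^a\partial_zv$. For $\nabla_xv$, write $u=\zeta u+(1-\zeta)u$, where $\zeta\in C^\infty_c(U)$ equals $1$ near the compact set. The first term is in $C^1_c(\R^n)$, and the second contributes $O(z^{2s})$.
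\end{proof}

\section{A priori estimates for the Allen-Cahn system}\label{sec:AC}

\subsection{Boundedness, regularity, and decay near the wells}

\begin{lemma}\label{bounded}
Let $u$ be a weak solution of \eqref{AC} and let $b\geq c_2^{1/(p-1)}$. If $|u|\leq b$ a.e.\ outside $\Omega$, then $|u|\leq b$ a.e.\ in $\R^n$.
\end{lemma}

\begin{proof}
The map $\Phi(y):=(1-b/|y|)_+\,y$ is Lipschitz. It is also monotone, being the gradient of the convex function $\frac12(|y|-b)_+^2$. So $\varphi=\Phi(u)$ is admissible in \eqref{weak}, and the double integral is nonnegative. By (H3), $\nabla W(u)\cdot\Phi(u)$ is positive on $\{|u|>b\}$, and it is zero elsewhere. That set is therefore null.
\end{proof}

Until the end of Section \ref{sec:vol}, $u$ is a weak solution of \eqref{AC} with
\begin{equation}\label{standing}
|u|\leq b\quad\text{in }\R^n\,,\qquad\cE_{s,\eps}(u,\Omega)\leq\Lambda\,.
\end{equation}
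Constants may depend on $n,d,s,W,b,\Lambda$, but never on $u$ or $\eps$. We often use the fact that $u(x_0+r\,\cdot)$ solves the same equation with $\eps/r$ in place of $\eps$.

\begin{lemma}\label{reg}
If $r\leq\eps$ and $D_r(x_0)\subset\Omega$, then
$$r\|\nabla u\|_{L^\infty(D_{r/2}(x_0))}+r^{1+s}[\nabla u]_{C^s(D_{r/2}(x_0))}\leq C\,.$$
In particular $u\in C^1(\Omega)$, and \eqref{AC} holds pointwise.
\end{lemma}

\begin{proof}
We rescale to $x_0=0$, $r=1$, $\eps\geq1$. Then $\Ds u=f(u)$ in $D_1$, where $f=-\eps^{-2s}\nabla W$ is bounded and Lipschitz on $\{|y|\leq b\}$, uniformly in $\eps$. Finitely many applications of Proposition \ref{schauder} on shrinking balls bound $u$ in $C^{1-s}(D_{3/4})$; we lower $\beta$ slightly if $\beta+2s=1$. One more application bounds $u$ in $C^{1+s}(D_{1/2})$.
\end{proof}

Fix $t_W,\kappa>0$, depending only on $W$, such that the closed balls of radius $t_W$ around the wells are disjoint and $D^2W\geq\kappa I$ on them. The \emph{transition set} of $u$ is
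$$S:=\{x\in\Omega:\dist(u(x),\cZ)\geq t_W\}\,.$$

\begin{lemma}\label{decay}
If $R\geq\eps$ and $D_R(x_0)\subset\Omega\setminus S$, then
$$\dist(u(x_0),\cZ)+R|\nabla u(x_0)|\leq C(\eps/R)^{2s}\,.$$
\end{lemma}

\begin{proof}
We rescale to $x_0=0$, $R=1$, $\eps\leq1$. By connectedness, $|u-\ba|<t_W$ in $D_1$ for a single well $\ba$. For $y,y'$ within distance $t_W$ of $\ba$,
\begin{equation}\label{convex}
(\nabla W(y)-\nabla W(y'))\cdot(y-y')\geq\kappa|y-y'|^2\,.
\end{equation}
Thus Lemma \ref{maxp} applies to $w=u-\ba$ with $\lambda=\kappa\eps^{-2s}$ and $M=0$. It gives $|u(0)-\ba|\leq C\eps^{2s}$.

For $r\leq1/2$, let $J(r):=\sup_{D_r}|\nabla u|$, and take $\zeta\in C_c^\infty(D_r;[0,1])$ equal to $1$ on $D_{3r/4}$. In $D_{2r/3}$ we have
$$\Ds(\zeta u)+\eps^{-2s}\nabla W(u)=f\,,\qquad f(x):=\gamma_{n,s}\int\frac{(1-\zeta(y))u(y)}{|x-y|^{n+2s}}\,\de y\,,\qquad|\nabla f|\leq C_r\,.$$
For $0<|h|<r/6$, the difference quotient $w:=\big((\zeta u)(\cdot+h)-\zeta u\big)/|h|$ is bounded on $\R^n$ by $J(r)+C_r$. By \eqref{convex}, it satisfies the hypothesis of Lemma \ref{maxp} in $D_{r/2}$ with $\lambda=\kappa\eps^{-2s}$ and $M=C_r$. Letting $h\to0$, we obtain
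$$J(r/4)\leq C_r\,\eps^{2s}\big(1+J(r)\big)\,.$$
Lemma \ref{reg} gives $J(1/2)\leq C/\eps$. After $\lceil1+1/(2s)\rceil$ iterations we reach $|\nabla u(0)|\leq C\eps^{2s}$.
\end{proof}

\subsection{Monotonicity and clearing-out}

Let $v$ be the extension of $u$ and let $\Omega_+:=\Omega\times(0,\infty)$. On $\Omega\times[0,\infty)$ we consider the measure
$$\mu:=z^a|\nabla v|^2\,\de\bx+\mu_W\,,\qquad\text{where }\ \mu_W:=\frac{2}{\delta_s\eps^{2s}}W(u)\,\de x\ \text{ on }\Omega\times\{0\}\,.$$
Its total mass is at most $C\Lambda$, by \eqref{extenergy}. For $x_0\in\Omega$ and $r>0$, define
\begin{gather*}
\Theta(x_0,r):=r^{2s-n}\int\Big(1-\frac{|\bx-x_0|^2}{r^2}\Big)_+\de\mu\,,\\
F(x_0,r):=\int_{B_r^+(x_0)\cap\Omega_+}z^a|(\bx-x_0)\cdot\nabla v|^2\,\de\bx\,,\qquad
T(x_0,r):=\int_{B_r^+(x_0)\cap\Omega_+}z^a|\nabla_xv|^2\,\de\bx\,.
\end{gather*}
Since $\mu$ gives no mass to spheres, $\Theta$ is $C^1$ in $r$.

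\begin{lemma}\label{monot}
For $0<r<\dist(x_0,\partial\Omega)$,
\begin{align}
r\partial_r\Theta(x_0,r)&\geq4r^{2s-n-2}F(x_0,r)\,,\label{mono1}\\
r\partial_r\Theta(x_0,r)&\geq2s\,\Theta(x_0,r)-2r^{2s-n}T(x_0,r)\,.\label{mono2}
\end{align}
\end{lemma}

\begin{proof}
Let $\bX=(X,\bX_{n+1})$ be a Lipschitz vector field, compactly supported in $\Omega\times[0,\infty)$, with $\bX_{n+1}=0$ on $\{z=0\}$. We claim that
\begin{equation}\label{stress}
\int z^a\Big[|\nabla v|^2\Big(\dv\bX+\frac az\bX_{n+1}\Big)-2\sum_{i,j}\partial_j\bX_i\,\partial_iv\cdot\partial_jv\Big]\de\bx+\int\dv_xX\,\de\mu_W=0\,.
\end{equation}
Because $\dv(z^a\nabla v)=0$, the first integrand is the divergence of $z^a\big(|\nabla v|^2\bX-2(\bX\cdot\nabla v)\cdot\nabla v\big)$. Its integral over $\{z>t\}$ is therefore
$$\int_{\{z=t\}}t^a\big(2(\bX\cdot\nabla v)\cdot\partial_zv-|\nabla v|^2\bX_{n+1}\big)\,\de x\,.$$
By Lemma \ref{ext}, the terms containing $\bX_{n+1}$ are $O(t^{2s})$. By the same lemma and \eqref{AC}, the remaining term tends to $2\delta_s^{-1}\eps^{-2s}\int X\cdot\nabla(W(u))\,\de x$. An integration by parts proves \eqref{stress}.

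We now rescale to $x_0=0$, $r=1$, and put $\varphi:=(1-|\bx|^2)_+$. Below, $\Theta$, $\partial_r\Theta$, $F$ and $T$ are evaluated at $(0,1)$. The choice $\bX=\varphi\,\bx$ in \eqref{stress} gives
$$\int_{\{|\bx|<1\}}\big((n-2s)\varphi-2|\bx|^2\big)\,\de\mu+4F+2s\int\varphi\,\de\mu_W=0\,.$$
The first integral is $-\partial_r\Theta$, so
\begin{equation}\label{exact}
\partial_r\Theta=4F+2s\int\varphi\,\de\mu_W\,.
\end{equation}
This proves \eqref{mono1}. The choice $\bX=z\varphi\,e_{n+1}$ gives
$$2s\int z^a\varphi|\nabla v|^2\,\de\bx=\int_{B_1^+}z^a\Big[2\varphi|\nabla_xv|^2-2z^2|\nabla v|^2+4z\,\partial_zv\cdot(\bx\cdot\nabla v)\Big]\de\bx\leq2T+2F\,,$$
where we used $4z\,\partial_zv\cdot(\bx\cdot\nabla v)\leq2z^2|\nabla v|^2+2|\bx\cdot\nabla v|^2$. Adding $2s\int\varphi\,\de\mu_W$ and using \eqref{exact}, we get $2s\Theta\leq2T+\partial_r\Theta$. This is \eqref{mono2}.
\end{proof}

\begin{lemma}[Clearing-out]\label{clear}
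There is a constant $\eta>0$ such that $\Theta(x_0,r)\geq\eta$ whenever $x_0\in S$ and $\eps\leq r<\dist(x_0,\partial\Omega)$.
\end{lemma}

\begin{proof}
By Lemma \ref{reg}, $\dist(u,\cZ)\geq t_W/2$ on $D_{c\eps}(x_0)$ for a constant $c\in(0,1/2)$. As $|u|\leq b$, the function $W(u)$ is bounded below by a positive constant on this ball. The part $\mu_W$ of $\mu$ then gives $\Theta(x_0,\eps)\geq\eta$. By \eqref{mono1}, $\Theta$ is nondecreasing in $r$.
\end{proof}

\section{Volume of the transition set}\label{sec:vol}

We fix a compact set $K\subset\Omega$ and let $r_0:=\frac13\min\{1,\dist(K,\partial\Omega)\}$. Constants may now depend also on $r_0$ and on the diameter of $\Omega$. This section is devoted to the following estimate.

\begin{theorem}\label{volume}
Under \eqref{standing}, we have $\big|\{x\in K:\dist(x,S)\leq r\}\big|\leq Cr$ for every $r\geq\eps$.
\end{theorem}

\subsection{A packing lemma via entropy}

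The next lemma does not involve the equation.

\begin{lemma}\label{packing}
Let $A\subset\R^n$ be compact, $N>0$, and $0<r<r_0\leq1$. Let $F:A\times(0,\infty)\to[0,\infty)$ be a Borel function, nondecreasing in its second variable. Assume that
\begin{enumerate}[label={\rm(\alph*)},leftmargin=22pt]
\item $\int_0^\infty F(x,R)R^{-N-1}\,\de R\leq M$ for all $x\in A$;
\item for each $x_0\in A$ and $\rho\in[r,r_0]$, there is an affine hyperplane $\Pi$ such that
$$\dist(x,\Pi)^2\leq\rho^{2-N}F(x,\rho+|x-x_0|)\qquad\text{for all }x\in A\,.$$
\end{enumerate}
Then $|A|\leq Cr/r_0$, where $C$ depends only on $n$, $N$, $M$ and an upper bound for ${\rm diam}\,A$.
\end{lemma}

\begin{proof}
We may assume that $|A|>0$ and $0\in A$. Let
$$G_t(y):=(2\pi t)^{-n/2}e^{-|y|^2/(2t)}\,,\qquad f_t:=\frac{G_t*\chi_A}{|A|}\,,\qquad\ell:=\log f_t\,,\qquad H(t):=-\int f_t\log f_t\,\de y\,.$$

\noindent\emph{Step 1. Classical facts on the entropy.}
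Since $f_t\leq1/|A|$, we have $H(t)\geq\log|A|$. By Jensen's inequality, $H(t)\leq-\int f_t\log G_1\leq C$ for $t\leq1$.

Because $A$ is bounded, $f_t$ has Gaussian decay, while $\ell$ and its derivatives grow at most polynomially, locally uniformly in $t>0$. This justifies the following computations. From $\partial_tf_t=\frac12\Delta f_t$ we get $H'=\frac12\int|\nabla\ell|^2f_t\geq0$. Next, $\partial_t\ell=\frac12(\Delta\ell+|\nabla\ell|^2)$, so that
$$\partial_t|\nabla\ell|^2=\tfrac12\Delta|\nabla\ell|^2+\nabla\ell\cdot\nabla|\nabla\ell|^2-|D^2\ell|^2\,.$$
Therefore
\begin{equation}\label{fisher}
2H''=\int\Big(\partial_t|\nabla\ell|^2+\tfrac12\Delta|\nabla\ell|^2\Big)f_t=\int\dv\big(f_t\nabla|\nabla\ell|^2\big)-\int|D^2\ell|^2f_t=-\int|D^2\ell|^2f_t\,.
\end{equation}

\noindent\emph{Step 2. Flatness makes $H$ concave by a definite amount.}
Fix $t\in[r^2,r_0^2]$ and $y\in\R^n$. Consider the probability measure
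$$\de\nu(x):=\frac{G_t(y-x)\chi_A(x)}{|A|f_t(y)}\,\de x\,.$$
Up to a term independent of $y$, we have $\ell(y)=-\frac{|y|^2}{2t}+\log\int_Ae^{(x\cdot y-|x|^2/2)/t}\,\de x$. Differentiating twice, we find for every unit vector $e$ that
$$\partial^2_{e}\ell(y)=-\frac1t+\frac{{\rm Var}_\nu(e\cdot x)}{t^2}\,,\qquad\text{and hence}\qquad|D^2\ell(y)|^2\geq\frac1{t^2}-\frac{2\,{\rm Var}_\nu(e\cdot x)}{t^3}\,.$$
Let $x_0$ be a point of $A$ nearest to $y$, so that $|x-x_0|\leq2|x-y|$ for $x\in A$. Take $\Pi$ from (b) with $\rho=\sqrt t$, and let $e$ be its unit normal. Then ${\rm Var}_\nu(e\cdot x)\leq\int\dist(x,\Pi)^2\,\de\nu$, and so
$$|D^2\ell(y)|^2\geq\frac1{t^2}\Big(1-2t^{-N/2}\int F\big(x,\sqrt t+2|x-y|\big)\,\de\nu(x)\Big)\,.$$
We multiply by $f_t(y)$, integrate in $y$, and substitute $y=x+\sqrt t\,\xi$. By \eqref{fisher},
\begin{equation}\label{concave}
-H''(t)\geq\frac{\frac12-\beta(t)}{t^2}\,,\qquad\beta(t):=\frac{t^{-N/2}}{|A|}\int_A\int_{\R^n}F\big(x,\sqrt t\,(1+2|\xi|)\big)G_1(\xi)\,\de\xi\,\de x\,.
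\end{equation}

\noindent\emph{Step 3. Integration in time.}
The substitution $R=\sqrt t\,(1+2|\xi|)$ and assumption (a) give
$$\int_0^\infty\beta(t)\frac{\de t}t\leq2M\int(1+2|\xi|)^NG_1(\xi)\,\de\xi\leq C\,.$$
By Taylor's formula, $H'\geq0$ and \eqref{concave},
\begin{align*}
H(r_0^2)-H(r^2)&=(r_0^2-r^2)H'(r_0^2)-\int_{r^2}^{r_0^2}(t-r^2)H''(t)\,\de t\\
&\geq\int_{r^2}^{r_0^2}\frac{t-r^2}{2t^2}\,\de t-\int_{r^2}^{r_0^2}\beta(t)\frac{\de t}t\ \geq\ \log\frac{r_0}r-C\,.
\end{align*}
With the bounds of Step 1, this yields $\log|A|\leq H(r^2)\leq\log(r/r_0)+C$.
\end{proof}

\subsection{Application to the transition set}

Let $K':=\{x\in\Omega:\dist(x,\partial\Omega)\geq2r_0\}$. For $x\in K'$, monotonicity gives $\Theta(x,r)\leq\Theta(x,r_0)\leq C_0$ when $r\leq r_0$, with a constant $C_0$. Using \eqref{mono1} for $R<r_0$, and $F(x,R)\leq C\Lambda R^2$ for $R\geq r_0$, we also get
\begin{equation}\label{summable}
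\int_0^\infty F(x,R)R^{2s-n-3}\,\de R\leq C\qquad\text{for }x\in K'\,.
\end{equation}
To produce hyperplanes, we need to know that the derivatives in the $x$ variables carry a definite amount of energy near $S$.

\begin{lemma}\label{tangential}
There are constants $L\geq1$ and $c>0$ such that $T(x_1,r)\geq cr^{n-2s}$ whenever $x_1\in S\cap K'$ and $L\eps\leq r\leq r_0$.
\end{lemma}

\begin{proof}
Define $L$ by $\eta L^{2s}=C_0+\eta$. Inequality \eqref{mono2} says that $\partial_t\big(t^{-2s}\Theta(x_1,t)\big)\geq-2t^{-n-1}T(x_1,t)$. We integrate it from $r/L$ to $r$ and use Lemma \ref{clear}:
$$\eta L^{2s}r^{-2s}\leq(r/L)^{-2s}\,\Theta(x_1,r/L)\leq C_0r^{-2s}+\tfrac2nL^nr^{-n}T(x_1,r)\,.$$
The claim follows with $c=n\eta/(2L^n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{volume}]
The estimate is trivial for $r\geq r_0/2$, and $r$ may be replaced by $Lr$ at the cost of a factor $L$. So we may assume that $L\eps\leq r<r_0/2$. Let $A:=\{x\in K:\dist(x,S)\leq r\}$.

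Fix $x_0\in A$ and $\rho\in[2r,r_0]$. The half ball $B^+_\rho(x_0)$ contains $B^+_{\rho/2}(x_1)$ for some $x_1\in S\cap K'$. By Lemma \ref{tangential}, $T(x_0,\rho)\geq c\rho^{n-2s}$ with a smaller constant $c$. Now consider
$$q(y):=\int_{B_\rho^+(x_0)}z^a|(\bx-y)\cdot\nabla v(\bx)|^2\,\de\bx\,,\qquad y\in\R^n\,.$$
This is a nonnegative quadratic polynomial in $y$, so it attains its minimum at some point $\bar y$. Its quadratic part has trace $T(x_0,\rho)$, and hence has a unit eigenvector $e$ with eigenvalue at least $T(x_0,\rho)/n$. Let $\Pi$ be the hyperplane through $\bar y$ orthogonal to $e$. For $y\in A$,
$$\frac cn\,\rho^{n-2s}\dist(y,\Pi)^2\leq q(y)\leq F(y,\rho+|y-x_0|)\,,$$
where the second inequality holds because $B^+_\rho(x_0)\subset B^+_{\rho+|y-x_0|}(y)$.

This is assumption (b) of Lemma \ref{packing} for the function $nF/c$, with $N=n+2-2s$ and $2r$ in place of $r$. Assumption (a) is \eqref{summable}. Hence $|A|\leq Cr$.
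\end{proof}

\begin{corollary}\label{BV}
Assume that $\eps\leq r_0$, and set $\rho(x):=\max\{\eps,\min\{\dist(x,S),r_0\}\}$. Then
\begin{equation}\label{pointwise}
\dist(u,\cZ)+\rho|\nabla u|\leq C(\eps/\rho)^{2s}\quad\text{on }K\,,
\end{equation}
and
\begin{equation}\label{integral}
\int_K|\nabla u|\,\de x\leq C\,,\qquad\int_KW(u)\,\de x\leq C\omega_s(\eps)\,.
\end{equation}
\end{corollary}

\begin{proof}
Estimate \eqref{pointwise} follows from Lemma \ref{reg} where $\rho=\eps$, and from Lemma \ref{decay} where $\rho>\eps$. By Theorem \ref{volume}, $|K\cap\{\rho<r\}|\leq C\min(r,1)$ for all $r>0$. So, for $\theta>0$,
$$\int_K\rho^{-\theta}\,\de x\leq C_\theta\int_\eps^\infty r^{-\theta-1}\min(r,1)\,\de r\,.$$
The right side is $O(1)$ if $\theta<1$, is $O(|\log\eps|)$ if $\theta=1$, and is $O(\eps^{1-\theta})$ if $\theta>1$. By \eqref{pointwise},
$$|\nabla u|\leq C\eps^{2s}\rho^{-1-2s}\qquad\text{and}\qquad W(u)\leq C\dist(u,\cZ)^2\leq C\eps^{4s}\rho^{-4s}\,.$$
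The choices $\theta=1+2s$ and $\theta=4s$ give \eqref{integral}.
\end{proof}

\section{The sharp interface limit}\label{sec:limit}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{bounded}, the maps $u_k$ satisfy \eqref{standing} with $b$ and $\Lambda$ independent of $k$. We write $S_k$ and $\Theta_k$ for the corresponding objects.

\medskip
\noindent\emph{Step 1. Compactness.}
Corollary \ref{BV} gives (v) and the gradient bound in (x). By Rellich's theorem and the assumption on $g_k$, a subsequence converges a.e.\ in $\R^n$ to a map $u_*$ which equals $g$ outside $\Omega$. Being bounded, it converges in $L^q_{\rm loc}(\R^n)$ for all $q<\infty$. By Fatou's lemma, $u_*$ takes its values in $\cZ$ and $\cE_s(u_*,\Omega)\leq\Lambda$. Set $E_j^*:=\{u_*=\ba_j\}$. Then $\Per(\fE^*,\Omega)<\infty$, and $P_{2s}(E_j^*,\Omega)<\infty$ because
$$|\chi_{E_j^*}(x)-\chi_{E_j^*}(y)|\leq C|u_*(x)-u_*(y)|\,.$$

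Write $\tau_hw:=w(\cdot+h)-w$. The bounds on $u_k$ in $W^{1,1}_{\rm loc}(\Omega)$ and in $L^\infty(\R^n)$ give
\begin{equation}\label{translation}
\|\tau_hu_k\|^q_{L^q(\Omega')}\leq C_{q,\Omega'}\min(|h|,1)\qquad\text{for all }h\in\R^n\text{ and }1\leq q<\infty\,.
\end{equation}
The same estimate holds for $u_*$, and hence for $\chi_{E_j^*}$. The case $q=1$ completes the proof of (x).

\medskip
\noindent\emph{Step 2. Strong convergence.}
Let $w_k:=u_k-u_*$. For each fixed $h$ we have $\|\tau_hw_k\|_{L^q(\Omega')}\to0$. By \eqref{translation} and dominated convergence,
\begin{equation}\label{dct}
\int_{\R^n}\frac{\|\tau_hw_k\|^2_{L^2(\Omega')}}{|h|^{n+2s'}}\,\de h\to0\qquad\text{and}\qquad\int_{\R^n}\frac{\|\tau_hw_k\|_{L^q(\Omega')}}{|h|^{n+2s}}\,\de h\to0
\end{equation}
for $0<s'<1/2$ and $1\leq q<1/(2s)$. The first limit proves (i). With $s'=s$ it gives $\cE_s(w_k,\Omega')\to0$, which implies (iv). It also shows that
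$$\|\Ds w_k\|_{H^{-s}(\Omega')}\leq C\cE_s(w_k,\Omega')^{1/2}\to0\,.$$

By \eqref{translation} and Minkowski's inequality, the integral defining $\Ds\chi_{E_j^*}$ converges absolutely a.e.\ in $\Omega'$ and belongs to $L^q(\Omega')$. It equals $V_{E_j^*}$, because any characteristic function satisfies $\chi(x)-\chi(y)=(2\chi(x)-1)|\chi(x)-\chi(y)|^2$. In the same way, the second limit in \eqref{dct} gives $\Ds w_k\to0$ in $L^q(\Omega')$. Since $\eps_k^{-2s}\nabla W(u_k)=-\Ds u_k$, this proves (vi).

\medskip
\noindent\emph{Step 3. Stationarity.}
Let $X\in C^1_c(\Omega;\R^n)$ have flow $\phi_t$, and choose $\Omega'$ containing its support. Suppose that $\cE_s(w,\Omega)<\infty$. We change variables by $\phi_t$ in both $x$ and $y$ and differentiate the kernel, whose $t$-derivative is $O(|x-y|^{-n-2s})$ for $|t|\leq1$. This gives
$$\delta\cE_s(w):=\frac{\de}{\de t}\Big|_{t=0}\cE_s(w\circ\phi_{-t},\Omega)=\frac{\gamma_{n,s}}4\iint\frac{|w(x)-w(y)|^2}{|x-y|^{n+2s}}\,J_X(x,y)\,\de x\de y\,,$$
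where
$$J_X(x,y):=\dv X(x)+\dv X(y)-(n+2s)\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}\,.$$
The function $J_X$ is bounded and vanishes outside $Q_{\Omega'}$. By Step 2, $\delta\cE_s(u_k)\to\delta\cE_s(u_*)$.

Since $u_k\in C^1(\Omega)$, we may also differentiate $\cE_s(u_k\circ\phi_{-t},\Omega)$ without changing variables. For fixed $k$, the $t$-derivative of the integrand vanishes outside $Q_{\Omega'}$ and is bounded by a multiple of $\min(|x-y|,1)|x-y|^{-n-2s}$, which is integrable on $Q_{\Omega'}$. Using Fubini's theorem and \eqref{AC}, we find
$$\delta\cE_s(u_k)=-\int\Ds u_k\cdot(X\cdot\nabla u_k)\,\de x=-\eps_k^{-2s}\int W(u_k)\dv X\,\de x\,.$$
This tends to $0$ by (v), so $\delta\cE_s(u_*)=0$. As $u_*\circ\phi_{-t}=\sum_j\chi_{\phi_t(E_j^*)}\ba_j$, identity \eqref{part} gives (iii).

\medskip
\noindent\emph{Step 4. The interface.}
The functions $d_k:=\min\{1,\dist(\cdot,S_k)\}$ are $1$-Lipschitz. Along a further subsequence, they converge uniformly on $\overline\Omega$ to a function $d_*$. The set $\Sigma:=\{x\in\Omega:d_*(x)=0\}$ is relatively closed. Theorem \ref{volume} gives $|\Sigma\cap K|\leq C_Kr$ for every compact $K\subset\Omega$ and every $r>0$, so $|\Sigma|=0$.

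Let $D$ be a closed ball in $\Omega\setminus\Sigma$. For large $k$, the function $d_k$ is bounded away from zero on $D$, and \eqref{pointwise} gives
$$\dist(u_k,\cZ)+|\nabla u_k|\leq C_D\,\eps_k^{2s}\quad\text{on }D\,.$$
Since $D$ is connected and $u_k\to u_*$ a.e., the nearest well is the same at all points of $D$ and for all large $k$, and $u_*$ equals this well a.e.\ in $D$. After a change on a null set, $u_*$ is thus locally constant in $\Omega\setminus\Sigma$, and we may take
$$E_j^*\cap\Omega=\{x\in\Omega\setminus\Sigma:u_*(x)=\ba_j\}\,.$$
These sets are open and disjoint, and their union $\Omega\setminus\Sigma$ is dense in $\Omega$. Hence $\partial\fE^*\cap\Omega=\Sigma$, and (ii) and (viii) are proved.

By Lemma \ref{reg}, $[\nabla u_k]_{C^s(D)}\leq C_D\eps_k^{-1-s}$. Interpolating with exponent $\theta=s/2$, we get
$$[\nabla u_k]_{C^{\theta s}(D)}\leq C_D\,\eps_k^{2s(1-\theta)-\theta(1+s)}\to0\,,$$
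which proves (vii).

For (ix), the set $K\setminus\mathscr{T}_r(\Sigma)$ is a compact subset of $\Omega\setminus\Sigma$. By (viii) it does not meet $L_k^t$ for large $k$, which is the first inclusion. The second holds because $S_k\subset L_k^t\cap\Omega$ and $d_k\to0$ uniformly on $\Sigma$.

\medskip
\noindent\emph{Step 5. The interface is determined by $u_*$.}
We finally check that our representative of the partition is the one used in \cite{GM}: a point of $\Omega$ belongs to $E_j^*$ exactly when $u_*=\ba_j$ a.e.\ near that point. It is enough to show that $u_*$ is not a.e.\ constant on any ball $D_{2R}(x_0)\Subset\Omega$ with $x_0\in\Sigma$. Suppose that it is, and pick $x_k\in S_k$ with $x_k\to x_0$. For $r<R/2$, Lemma \ref{clear}, \eqref{extenergy}, (iv) and (v) give
$$\eta\leq\limsup_{k\to\infty}\Theta_k(x_k,r)\leq Cr^{2s-n}\,\cE_s\big(u_*,D_{2r}(x_0)\big)\leq Cr^{2s}\int_{\{|h|>R\}}\frac{\de h}{|h|^{n+2s}}=C(r/R)^{2s}\,.$$
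This is false for small $r$.
\end{proof}

\end{document}
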